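# Translation symmetry in BCS theory: breaking by radial attractions, and persistence near the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without external fields, the BCS functional is usually minimized over translation-invariant states only. We show that this restriction can give the wrong free energy, even for smooth, radial, purely attractive interactions of finite range in three dimensions: a striped state does strictly better. We also show that the restriction is exact near the critical temperature for every bounded interaction of finite range, however degenerate the pairing channel. This includes three-dimensional pairing with nonzero angular momentum, the case left open by Deuchert, Geisinger, Hainzl and Loss.

## 1. The problem and the results

Let $d\in\{1,2,3\}$, $\mu\in\mathbb R$, $T\ge0$ and $h=-\nabla^2-\mu$. A *state* is an operator
$$0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix}\le1\quad\text{on }L^2(\mathbb R^d)\oplus L^2(\mathbb R^d)$$
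that is periodic under some lattice $\Lambda$ and satisfies $\operatorname{Tr}(1-\nabla^2)\gamma<\infty$. Here $\operatorname{Tr}$ is the trace per unit volume, and $\operatorname{avg}$ will denote the average over a period cell. Put $\langle\alpha,\alpha'\rangle=\operatorname{Tr}\alpha^*\alpha'$ and $s(t)=-t\log t-(1-t)\log(1-t)$.

The BCS functional is
$$F(\Gamma)=F_0(\Gamma)+\operatorname{avg}_y\int V(x-y)|\alpha(x,y)|^2dx,\qquad F_0(\Gamma)=\operatorname{Tr}h\gamma-\tfrac T2\operatorname{Tr}s(\Gamma)-C_{T,\mu},$$
with the constant chosen so that $\min F_0=0$. For bounded $V$, possibly plus a delta shell, we have the standard bound (see [6])
$$F(\Gamma)+C\ge\tfrac14\operatorname{Tr}(1-\nabla^2)\gamma\ge\tfrac14\operatorname{avg}_y\|\alpha(\cdot,y)\|_{H^1}^2.\tag{1}$$

Let $f^{\rm ti}(V)$ be the infimum of $F$ over translation-invariant states, and $f^{\rm per}(V)$ the infimum over all states and lattices. The problem is whether translation symmetry can be broken, that is, whether $f^{\rm per}<f^{\rm ti}$ can occur. Define
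$$K_T=h\coth(h/2T),\qquad T_c=\inf\{T\ge0:\ K_T+V\ge0\text{ on }L^2(\mathbb R^d)\}.$$

### Previous results

- There is no breaking if $\hat V\le0$ (Frank–Hainzl–Seiringer–Solovej [4], Hainzl–Seiringer [7]).
- Deuchert, Geisinger, Hainzl and Loss [2] excluded breaking just below $T_c$ for radial $V$ in two cases: $d=2$ with $\dim\ker(K_{T_c}+V)\le2$, and $d=3$ with a simple, hence $s$-wave, ground state. They showed that their method cannot treat nonzero angular momentum in $d=3$ [2, Prop. 2.11]. The same obstruction appears in [9].
- Frank, Hainzl and Ou Yang [3] describe periodic critical points near $T_c$ asymptotically, in the nondegenerate case.

In [2] the restriction to translation-invariant states is called "presumably valid" for gases with rotation-invariant interactions. To my knowledge, no example of breaking was known for this functional. For a lattice model there is numerical evidence of breaking [11].

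### New results

**Theorem 1 (breaking).** *Fix $d$, $\mu$ and $T\ge0$. Let $0\le U\in C_c^\infty(\mathbb R^d)$ be radial with $f^{\rm ti}(-U)<0$. For all $\lambda$ in a nonempty open subinterval of $(0,\infty)$, the potentials $V_R=-U-\lambda\delta(|x|-R)$ satisfy*
$$\limsup_{R\to\infty}f^{\rm per}(V_R)<\liminf_{R\to\infty}f^{\rm ti}(V_R).$$
*In particular, for every $d,\mu,T$ there is a radial $V\in C_c^\infty(\mathbb R^d)$ with $V\le0$ and $f^{\rm per}(V)<f^{\rm ti}(V)$.*

**Theorem 2 (persistence).** *Let $V$ be real, even, bounded and compactly supported, with $T_c>0$. There is $T_*<T_c$ such that, for every $T>T_*$ and every lattice $\Lambda$, the functional $F$ attains its minimum over $\Lambda$-periodic states and every minimizer is translation invariant.*

Theorem 2 assumes nothing about the sign of $V$, rotation invariance or degeneracy, and $T_*$ is independent of $\Lambda$. Its regularity assumption is stronger than that of [2].

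If $\ker(K_{T_c}+V)$ contains a nonzero even function, then $T_c$ is the superconducting transition temperature [6]. Smoothed versions of the potentials in [5, Part III] realize this in $d=3$ with any even angular momentum. If the kernel contains only odd functions, pairing sets in at a lower temperature, about which we make no claim.

### The idea

Frank and Lemm [5] showed that shell potentials produce degenerate pairing channels. They treated these channels as components of one order parameter, whose energy depends on how the components interfere. For example, their $s\pm id$ state avoids interference by giving two real components the phases $1$ and $i$.

A distant shell supplies arbitrarily many nearly degenerate channels, but scalar phases can separate only two. We show that a striped state can replace $1$ and $i$ by any number of anticommuting matrices. This is a continuum relative of dimerized and $\pi$-flux lattice states [12]. Theorem 2 uses the quartic entropy bound of [4, 5], which controls all degenerate components at once.

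## 2. Proof of Theorem 1

### 2.1 A relaxed problem

Write $\hat\phi(p)=\int e^{-ip\cdot r}\phi(r)dr$, $d'p=dp/(2\pi)^d$ and $B_P=\{|p|\le P\}$. Let $\sigma_R$ be surface measure on $\{|r|=R\}$. For $w\ge0$ put
$$E^w=\sqrt{h(p)^2+w},\qquad K^w=E^w\coth(E^w/2T),\qquad \psi(p,w)=-\int_0^w\frac{dt}{4K^t},$$
with $K^w=E^w$ at $T=0$. For a function $w\ge0$ put $\Psi(w)=\int\psi(p,w(p))\,d'p$.

The function $\psi$ is decreasing and strictly convex in $w$. Since $K^w\ge E^w$,
$$|\psi(p,w)-\psi(p,w')|\le\min\{|w-w'|^{1/2},\ |w-w'|/|h(p)|\}.\tag{2}$$
Hence $\Psi$ is continuous in the norm $\|w\|_*=\int|w|(1+p^2)^{-1}dp$.

Say that $w$ has *growth* $A$ if $\int_{B_P}w\le AP$ for all $P\ge1$. In that case dyadic summation and (2) give, for every $\varepsilon>0$,
$$\int_{|p|>P}\frac{w}{p^2}dp\le\frac{CA}P,\qquad -\Psi(w)\le\varepsilon A+C_\varepsilon\sqrt A.\tag{3}$$

Let $\Delta(p)$ be even, with $W=|\Delta|^2$ and $\|W\|_*<\infty$. The Gibbs variational principle for $2\times2$ matrices gives
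$$\min_{\Gamma\text{ transl. inv.}}\Big\{F_0(\Gamma)+\operatorname{Re}\int\bar\Delta\hat\alpha\,d'p\Big\}=\Psi(W).\tag{4}$$
The minimum is attained at $\hat\gamma=\frac12-\frac h{2K^W}$, $\hat\alpha=-\frac\Delta{2K^W}$.

A *line sum* is a function $w=\sum_{j=1}^Ng_j\circ\pi_j$. Here $\pi_j$ is the orthogonal projection onto $e_j^\perp$ for a unit vector $e_j$, and $0\le g_j\in L^1(e_j^\perp)$ is even. Its *mass* is $(2\pi)^{1-d}\sum_j\int g_j$. For $d=1$, a line sum is a constant equal to its mass.

Let $\mathcal W_m$ be the $\|\cdot\|_*$-closure of the nonnegative functions dominated by a line sum of mass at most $m$. This set is convex and rotation invariant, and its elements have growth $Cm$. Also $t\mathcal W_m=\mathcal W_{tm}$, and consequently $\bigcap_{m'>m}\mathcal W_{m'}=\mathcal W_m$.

For even $\phi\in L^2(U\,dr)$ put $f_\phi=\widehat{U\phi}$ and $c(\phi)=\frac14\int U|\phi|^2$. Then $f_\phi$ is entire and $\int|f_\phi|^2\le Cc(\phi)$. Weak convergence of $\phi$ implies convergence of $f_\phi$ in $C^\infty_{\rm loc}$. Define
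$$e_*(\lambda)=\inf\Big\{\Psi(|f_\phi|^2+w)+c(\phi)+\frac m{4\lambda}:\ \phi\text{ even},\ m\ge0,\ w\in\mathcal W_m\Big\}.$$
Let $e_{\rm co}$ be this infimum restricted to $m=0$ (core only). Let $e_{\rm sh}(\lambda)$ be the infimum restricted to $\phi=0$ (shell only). All three are finite by (3). Since $\Psi$ is monotone and continuous, it suffices to use line sums in these infima.

Given a translation-invariant state, set $\phi=-2\alpha$, $u=\widehat{\lambda\phi\sigma_R}$ and $m=\|\lambda\phi\|^2_{L^2(\sigma_R)}$. Applying (4) with $\Delta=f_\phi+u$ gives, for the potential $V_R$,
$$F(\Gamma)\ge\Psi(|f_\phi+u|^2)+c(\phi)+\frac m{4\lambda}.\tag{5}$$
The same argument without the shell gives $e_{\rm co}\le f^{\rm ti}(-U)<0$.

### 2.2 The relaxed problem needs both core and shell

**Lemma 3.** *For $\lambda$ in some nonempty open interval, $e_*(\lambda)<\min\{e_{\rm co},e_{\rm sh}(\lambda)\}$.*

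*Proof.* Both $e_*$ and $e_{\rm sh}$ are concave in $1/\lambda$, hence continuous. By (3), $e_{\rm sh}\to0$ as $\lambda\to0$. Since $\Psi(tw)\to-\infty$ as $t\to\infty$ for $w\ne0$, we have $e_{\rm sh}\to-\infty$ as $\lambda\to\infty$. Choose $\lambda$ with $e_{\rm sh}(\lambda)=e_{\rm co}$. It suffices to prove the strict inequality at this $\lambda$. Suppose it fails.

By (3) and weak compactness, $e_{\rm co}$ has a minimizer $\phi$. Let $w_k$ be line sums of masses $m_k$ forming a minimizing sequence for $e_{\rm sh}$. The $m_k$ are bounded by (3). By convexity, the rotation averages $\bar w_k\in\mathcal W_{m_k}$ also form a minimizing sequence. Testing $e_*$ with $(\phi/\sqrt2,\ m_k/2,\ \bar w_k/2)$ shows that
$$\tfrac12\Psi(|f_\phi|^2)+\tfrac12\Psi(\bar w_k)-\Psi\big(\tfrac12|f_\phi|^2+\tfrac12\bar w_k\big)\to0.$$
By strict convexity, $\bar w_k\to|f_\phi|^2$ almost everywhere along a subsequence.

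We have $\int_{B_P}g\circ\pi=2\int g(\xi)(P^2-\xi^2)_+^{1/2}d\xi$. At almost every radius larger than $P$, the derivative of this expression is at least $2\int_{|\xi|<P}g\ge P^{-1}\int_{B_P}g\circ\pi$. Therefore
$$\bar w_k(p)\ge\frac{|p|^{1-d}}{|\mathbb S^{d-1}|\,P}\int_{B_P}w_k\qquad\text{for a.e. }|p|>P.$$
Now $|f_\phi|^2$ is integrable, whereas $|p|^{1-d}$ is not integrable at infinity. So $\int_{B_P}w_k\to0$ for every $P$. By (3), $\|w_k\|_*\to0$. This gives $e_{\rm sh}\ge0$, a contradiction. ∎

### 2.3 Stripes reach the relaxed energy

**Lemma 4.** $\limsup_{R\to\infty}f^{\rm per}(V_R)\le e_*(\lambda)$.

*Proof.* Fix $\phi$ and a line sum $\sum_{j=1}^Ng_j\circ\pi_j$ of mass $m$. Put $f=f_\phi$ and $W=|f|^2+\sum_jg_j\circ\pi_j$. By continuity of $\Psi$ we may assume that:

- each $g_j$ is bounded and compactly supported;
- for some $\eta>0$, the first coordinate of each $e_j$ is an odd multiple of $2^{j-1}\eta$.

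For $d\ge2$, the second property is arranged by taking $\eta$ small and slightly rotating each summand. For $d=1$, take $N=\eta=1$.

For $S\subset\{1,\dots,N\}$ put $t_S=R\sum_{j\in S}e_j$. The first coordinates of the vectors $t_S/(\eta R)$ are distinct modulo $2^N$, as one sees from the smallest index at which two sets differ. Hence the $2^N$ translates $\Sigma+t_S$ of
$$\Sigma=\{x:\ x_1\in[0,\eta R)+2^N\eta R\,\mathbb Z\}$$
tile $\mathbb R^d$. The $2N$ vectors $\pm e_j$ are also distinct.

*Step 1: a multi-component state.* Index the coordinates of $\mathbb C^{2^N}$ by the sets $S$. Use the Jordan–Wigner matrices with nonzero entries
$$(A_0)_{SS}=(-1)^{|S|},\qquad (A_j)_{S,\,S\triangle\{j\}}=(-1)^{|S\cap\{1,\dots,j-1\}|}.$$
They are real and symmetric, they square to $1$, and they anticommute. Thus
$$D(p)=i\operatorname{Im}f(p)+\operatorname{Re}f(p)\,A_0+\sum_j\sqrt{g_j(\pi_jp)}\,A_j$$
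is even in $p$, equals its transpose, and satisfies $DD^*=D^*D=W$.

Let $\tilde\Gamma$ have blocks $\hat\gamma=\frac12-h/(2K^W)$ and $\hat\alpha=-D/(2K^W)$. Its eigenvalues at $p$ are $\frac12(1\pm E^W/K^W)$, so $0\le\tilde\Gamma\le1$. Both $\gamma$ and $s(\tilde\Gamma)$ are scalar Fourier multipliers. They coincide with those of the minimizer in (4) for $\Delta=\sqrt W$, for which $F_0=\Psi(W)+\int\frac W{2K^W}d'p$.

*Step 2: one component per stripe.* Let $0\le\zeta(x_1)\le1$ be smooth, $2^N\eta R$-periodic and supported in $\Sigma$. Require $|\nabla\zeta|\le2$, and $\zeta=1$ at points of $\Sigma$ at distance at least $1$ from $\partial\Sigma$. Put $\zeta_S=\zeta(\cdot-t_S)$ and
$$Y:L^2(\mathbb R^d;\mathbb C^{2^N})\to L^2(\mathbb R^d),\qquad Y\varphi=\sum_S(\zeta\varphi_S)(\cdot-t_S).$$
Then $YY^*=\sum_S\zeta_S^2\le1$. With $\mathcal Y=Y\oplus Y$, define
$$\Gamma'=\mathcal Y\tilde\Gamma\mathcal Y^*+\operatorname{diag}(0,1-YY^*).$$
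This is a state, periodic in $x_1$ and invariant in the other directions. Its blocks are $\gamma'=\sum_S\zeta_S\gamma\zeta_S$ and
$$\alpha'(x,y)=\sum_{S,S'}\zeta_S(x)\zeta_{S'}(y)\,\alpha_{SS'}(x-y-t_S+t_{S'}).$$

The function $s$ is operator concave and vanishes at $0$ and $1$. Jensen's operator inequality [8] therefore gives $s(\Gamma')\ge\mathcal Ys(\tilde\Gamma)\mathcal Y^*$. Also
$$\operatorname{Tr}h\gamma'=\sum_S\Big(\operatorname{avg}\zeta_S^2\int h\hat\gamma\,d'p+\operatorname{avg}|\nabla\zeta_S|^2\int\hat\gamma\,d'p\Big).$$
Since $\sum_S\operatorname{avg}\zeta_S^2\to1$ and $\sum_S\operatorname{avg}|\nabla\zeta_S|^2\to0$, we obtain
$$\limsup_{R\to\infty}F_0(\Gamma')\le\Psi(W)+\int\frac W{2K^W}d'p.\tag{6}$$

*Step 3: the interaction.* Define $\hat a_0=f/(2K^W)$ and $\hat a_j=\sqrt{g_j\circ\pi_j}/(2K^W)$. These functions are integrable, so $a_0,\dots,a_N$ are continuous.

Fix $b>0$. Let $x\in\Sigma+t_S$ have distance more than $b+1$ from the boundary of that set. The proportion of such points $x$, over all $S$, tends to $1$. For $|r|\le b$,
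$$|\alpha'(x,x-r)|=|a_0(r)|,\qquad|\alpha'(x,x\mp Re_j-r)|=|a_j(r)|,$$
with the upper sign if $j\in S$ and the lower sign otherwise. For large $R$, the caps of radius $b$ around the points $\pm Re_j$ of the shell are disjoint, and they flatten to discs in $e_j^\perp$.

Since $V_R\le0$, we may discard all other contributions in an upper bound. Letting $R\to\infty$ and then $b\to\infty$, the upper limit of the interaction energy is at most
$$-\int U|a_0|^2-\lambda\sum_j\int_{e_j^\perp}|a_j|^2.\tag{7}$$

Let $\phi_j\in L^2(e_j^\perp)$ have Fourier transform $\sqrt{g_j}$, so that $\sum_j\|\phi_j\|^2=m$. By Plancherel and Cauchy–Schwarz,
$$\int\frac W{2K^W}d'p=\int U\bar\phi a_0+\sum_j\int_{e_j^\perp}\bar\phi_ja_j\le c(\phi)+\frac m{4\lambda}+\int U|a_0|^2+\lambda\sum_j\int_{e_j^\perp}|a_j|^2.$$
Together with (6) and (7), this gives $\limsup F(\Gamma')\le\Psi(W)+c(\phi)+m/(4\lambda)$. ∎

### 2.4 Translation-invariant states do not reach it

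**Lemma 5.** *Let $R_n\to\infty$, and let $\varphi_n\in L^2(\sigma_{R_n})$ be even with $\|\varphi_n\|^2\to m$. Put $u_n=\widehat{\varphi_n\sigma_{R_n}}$. Then the functions $|u_n|^2$ have uniformly bounded growth, and $u_n\rightharpoonup0$ in $L^2_{\rm loc}$. If $|u_n|^2dp$ converges vaguely, then the density $v$ of the absolutely continuous part of the limit lies in $\mathcal W_m$.*

*Proof.* The Agmon–Hörmander bound [10, Thm. 7.1.26], rescaled from the unit sphere, states that
$$\int_{B_P}|\widehat{\varphi\sigma_R}|^2\le C_dP\|\varphi\|^2_{L^2(\sigma_R)}.$$
This gives the growth bound. The weak convergence then follows from $u_n=-R_n^{-2}\nabla^2u_n$.

Fix $P$ and a real even $\chi\in C_c^\infty$ with $\int\chi^2=1$. Put $\chi_y=\chi(\cdot-y)$ and $k=(2\pi)^{-d}|\hat\chi|^2$, so that $\int k=1$. With $m_y=\|\chi_y\varphi_n\|^2$, we have
$$k*|u_n|^2=\int|\widehat{\chi_y\varphi_n\sigma_{R_n}}|^2dy,\qquad\|\varphi_n\|^2=\int m_y\,dy.$$
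Replace both integrals by Riemann sums on a common grid, with errors at most $1/n$, uniformly on $B_P$.

Each nonempty piece of the sphere is a graph over a bounded subset of $y^\perp$. Its height is $R_n+O(R_n^{-1})$, and its Jacobian lies between $1$ and $1+O(R_n^{-2})$. Let $\phi_y$ be $\chi_y\varphi_n$ in these coordinates. Then $\|\phi_y\|^2\le m_y$, and on $B_P$
$$|\widehat{\chi_y\varphi_n\sigma_{R_n}}(p)|^2=|\hat\phi_y(\pi_{y^\perp}p)|^2+O(m_y/R_n).$$
Since $k*|u_n|^2$ is even, we may symmetrize under $p\mapsto-p$. We obtain line sums $w_n$ of mass at most $m+o(1)$ with $\sup_{B_P}|w_n-k*|u_n|^2|\to0$.

By vague convergence, $\liminf w_n\ge k*(v1_{B_P})$ pointwise on $B_P$. Dominated convergence, applied to the minimum of $w_n$ and this function, gives $1_{B_P}\,k*(v1_{B_P})\in\mathcal W_m$. Now dilate $\chi$ so that $k$ becomes an approximate identity, and then let $P\to\infty$. ∎

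**Lemma 6 (rigidity).** *Suppose that $R_n\to\infty$, $(\nabla^2+R_n^2)u_n=0$, $f_n\to f$ in $C^2_{\rm loc}$, and $|f_n+u_n|\to\varrho$ in $L^1_{\rm loc}$. Then $\varrho=|f|$ almost everywhere on $\{f\ne0\}$.*

*Proof.* Put $\Phi_{n,p}(\xi)=(f_n+u_n)(p+\xi/R_n)$. By continuity of translations in $L^1_{\rm loc}$, $|\Phi_{n,p}(\xi)|\to\varrho(p)$ in $L^1_{\rm loc}(dp\,d\xi)$. Along a subsequence, the convergence holds in $L^1_{\rm loc}(d\xi)$ for almost every $p$. Fix such a $p$ with $f(p)\neq0$.

The functions $u_n(p+\cdot/R_n)$ solve $(\nabla^2+1)u=0$ and are bounded in $L^1_{\rm loc}$. By interior estimates, a subsequence of $\Phi_{n,p}$ converges locally uniformly to a function $\Phi$ with
$$|\Phi|\equiv\varrho(p),\qquad(\nabla^2+1)\Phi=f(p).$$
In particular $\varrho(p)>0$, and $\Phi$ is bounded with Fourier support in the closed unit ball. By the Paley–Wiener–Schwartz theorem, $\Phi$ extends to an entire function of exponential type.

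The identity $\Phi(z)\overline{\Phi(\bar z)}=\varrho(p)^2$ holds on $\mathbb R^d$, hence on $\mathbb C^d$. So $\Phi$ has no zeros, and it is therefore the exponential of an affine function. Thus $(\nabla^2+1)\Phi$ is a multiple of $\Phi$. Since it equals the nonzero constant $f(p)$, the function $\Phi$ is constant, and then $\Phi=f(p)$. ∎

**Proof of Theorem 1.** Take $\lambda$ as in Lemma 3. By Lemma 4, it suffices to show that $\liminf f^{\rm ti}(V_R)>e_*$. Suppose not. Then (5) provides $R_n\to\infty$ and $\phi_n,u_n,m_n$ with
$$\limsup_n\Big[\Psi(W_n)+c(\phi_n)+\frac{m_n}{4\lambda}\Big]\le e_*,\qquad W_n=|f_{\phi_n}+u_n|^2.$$
The function $W_n$ has growth $C(c(\phi_n)+m_n)$, so $c(\phi_n)+m_n$ is bounded by (3). Pass to a subsequence along which $\phi_n\rightharpoonup\phi$, $m_n\to m$ and $|u_n|^2dp\to\nu$ vaguely. Put $f=f_\phi$, and let $v$ be as in Lemma 5. Since $u_n\rightharpoonup0$, we have $W_ndp\to|f|^2dp+\nu$.

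A further subsequence of $W_n$ generates a Young measure [1]. This is a family of probability measures $\varpi_p$ on $[0,\infty)$ such that $H(p,W_n)\rightharpoonup\int H(p,t)\,d\varpi_p(t)$ in $L^1_{\rm loc}$ whenever $H$ is continuous and $H(\cdot,W_n)$ is locally uniformly integrable.

Taking $H=\min\{t,k\}$ and $k\to\infty$ shows that the mean $\bar W(p)$ of $\varpi_p$ satisfies $\bar W\le|f|^2+v$. By (2) we may also take $H=\psi$, and (3) controls the tails. Jensen's inequality and Lemma 5 now give
$$\begin{aligned}e_*-c(\phi)-\frac m{4\lambda}&\ge\iint\psi(p,t)\,d\varpi_p(t)\,d'p\ \ge\ \Psi(\bar W)\\&\ge\Psi(|f|^2+v)\ \ge\ e_*-c(\phi)-\frac m{4\lambda}.\end{aligned}$$
So equality holds throughout. By strict convexity, almost every $\varpi_p$ is a point mass. Hence $W_n\to\bar W$ locally in measure, and $W_n^{1/2}\to\bar W^{1/2}$ in $L^1_{\rm loc}$.

Since $f$ is entire, there are two cases.

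- If $f\equiv0$, then $e_*\ge\Psi(v)+m/(4\lambda)\ge e_{\rm sh}$.
- If $f\ne0$ almost everywhere, then $\bar W=|f|^2$ by Lemma 6. So $e_*\ge\Psi(|f|^2)+c(\phi)\ge e_{\rm co}$.

Both cases contradict Lemma 3. This proves the first assertion.

For the second, note that $f^{\rm ti}(-U)<0$ holds for large multiples of any nonzero $U\geq0$. Fix a large $R$ and mollify the shell radially on scale $\varepsilon$. Near $t=R$, the function $t\mapsto\int|\alpha|^2d\sigma_t$ is $\frac12$-Hölder with constant $C\|\alpha\|_{H^1}^2$. So the interaction changes by at most $C\varepsilon^{1/2}\operatorname{avg}_y\|\alpha(\cdot,y)\|_{H^1}^2$. By (1), the strict inequality survives for small $\varepsilon$. ∎

## 3. Proof of Theorem 2

We first show that minimizers are locally small near $T_c$, uniformly in the lattice. We then compare a minimizer with the translation-invariant states obtained by freezing its centre-of-mass variable. **All constants in this section are independent of $\Lambda$.**

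### 3.1 Standard facts

For $T>0$, $F_0$ is a multiple of a relative entropy, so it is strictly convex and weakly lower semicontinuous. We use three facts.

**(P1)** The relative entropy inequality [4, Lemma 1 and §5] gives
$$F_0(\Gamma)\ge\operatorname{Tr}K_T\alpha\alpha^*+\tfrac{4T}5\operatorname{Tr}(\alpha\alpha^*)^2.$$
Put $\tau=(T_c-T)_+$. Since $0\le\partial_TK_T\le2$, we have $K_T+V\ge-2\tau$. Applying this to each $\alpha(\cdot,y)$ gives
$$F(\Gamma)\ge\tfrac{4T}5\operatorname{Tr}(\alpha\alpha^*)^2-2\tau\langle\alpha,\alpha\rangle.\tag{8}$$

**(P2)** Let $\Delta$ be a symmetric, periodic, locally square-integrable kernel of finite range. The unique minimizer of $F_0(\Gamma)+\operatorname{Re}\langle\Delta,\alpha\rangle$ is
$$\Gamma_\Delta=(1+e^{H_\Delta/T})^{-1},\qquad H_\Delta=\begin{pmatrix}h&\Delta\\\bar\Delta&-h\end{pmatrix}.$$
This is the Gibbs principle. With a momentum cutoff it is the finite-dimensional principle in each Bloch fibre, and lower semicontinuity removes the cutoff. The minimum value for $t\Delta$ is concave in $t$, with supergradient $\operatorname{Re}\langle\Delta,\alpha_{t\Delta}\rangle$. Hence
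$$F_0(\Gamma_\Delta)=\int_0^1\operatorname{Re}\langle\Delta,\alpha_{t\Delta}-\alpha_\Delta\rangle\,dt.\tag{9}$$

**(P3)** For each $\Lambda$ a minimizer of $F$ exists, because by (1) and Rellich's theorem the interaction is weakly continuous along minimizing sequences. By convexity of $F_0$, a minimizer also minimizes the linearized functional in (P2). So it equals $\Gamma_{2V\alpha}$.

For $T\ge T_c$, (8) shows that the normal state $\Gamma_0$ is the only minimizer. From now on $T_c/2\le T<T_c$.

### 3.2 Local estimates

Let $B$ be a ball centred at $0$ containing $\operatorname{supp}V$, and let $\mathfrak h=L^2_{\rm even}(B)$. Let $Q=[-\frac12,\frac12]^d$, and let $Q'$ be a cube containing $Q+B$. We write kernels in the variables $X=(x+y)/2$ and $r=x-y$. For $u\in L^2_{\rm loc}(\mathbb R^d;\mathfrak h)$ put
$$|u|_z^2=\int_{z+Q}\|u(X)\|^2dX,\qquad\|u\|_\infty=\sup_z|u|_z,\qquad\ell_z^\kappa(u)^2=\int e^{-2\kappa|X-z|}\|u(X)\|^2dX.$$
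Call $u$ a *field* if $\|u\|_\infty<\infty$. By the Schur test over unit cubes, the operator with kernel $u$ has norm at most $C\|u\|_\infty$. For periodic $u$, Jensen's inequality shows that $z\mapsto|u|_z$ and $z\mapsto\ell_z^\kappa(u)$ have comparable norms in $L^2$, $L^4$ and $L^\infty$ of a period cell.

Let $\alpha[u]$ be the pair kernel of $\Gamma_{2Vu}$, and let $\mathcal A(u)$ be its restriction to $r\in B$. Put
$$D_u=H_{2Vu}-H_0,\qquad G_u=(H_{2Vu}-i\omega)^{-1},\qquad\omega\in\pi T(2\mathbb Z+1).$$
The partial fraction expansion of $\tanh$ gives $\alpha[u]=T\sum_\omega[G_0D_uG_u]_{12}$. Expand $G_u$ twice more. The quadratic term is block diagonal, so
$$\mathcal A(u)=-LVu+\mathcal N(u),\qquad\mathcal N(u)=T\sum_\omega[(G_0D_u)^3G_u]_{12},$$
with both terms restricted to $r\in B$. On $e^{iq\cdot X}\phi(r)$, the linear operator $L$ acts on $\phi$ as the Fourier multiplier
$$L_q(p)=2T\sum_\omega\frac1{(h_+-i\omega)(h_-+i\omega)}=\frac{t_++t_-}{h_++h_-},\tag{10}$$
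where $h_\pm=h(p\pm q/2)$ and $t_\pm=\tanh(h_\pm/2T)$.

**Lemma 7.** (a) *There is $\kappa_0>0$ such that, for all fields $u$ and all $\varepsilon>0$,*
$$|\mathcal A(u)|_0\le\|1_{Q'}\alpha[u]\|_{\rm HS}\le\min\big\{C\ell_0^{\kappa_0}(u),\ C_\varepsilon\|1_{Q'}\alpha[u]\|_{\rm op}+\varepsilon\ell_0^{\kappa_0}(u)\big\}.$$

(b) *Given $M$, there is $\kappa\in(0,\kappa_0]$ such that, with $\ell=\ell_0^\kappa$, for $\|u\|_\infty\le M$ and $k=0,1,2$,*
$$|LVu|_0\le C\ell(u),\qquad|\mathcal N^{(k)}(u)[v_1,\dots,v_k]|_0\le C\ell(u)^{3-k}\prod_i\ell(v_i).$$
*Derivatives are taken over the reals.*

*Proof.* We use the Combes–Thomas argument. Let $\langle x\rangle=(1+x^2)^{1/2}$. Conjugation by $e^{\theta\langle x\rangle}$ changes $H_{2Vu}$ by a first-order operator with coefficients $O(\theta)$, plus a bounded operator of norm $O(\theta M)$. We have $\|G_u\|\le|\omega|^{-1}$ and $\|\nabla G_u\|\le C_M|\omega|^{-1/2}$. By a Neumann series, the conjugated resolvent obeys the same bounds, up to constants, for $|\theta|\le\theta(M)$.

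(a) Use this for $G_0$ only, together with $\|e^{-\kappa_0\langle x\rangle}D_u\|_{\rm HS}\le C\ell_0^{\kappa_0}(u)$ and $\|G_u\|\le|\omega|^{-1}$. Since $\sum|\omega|^{-3/2}<\infty$,
$$\|1_{Q'}\alpha[u]\|_{\rm HS}+\|1_{Q'}\nabla\alpha[u]\|_{\rm HS}\le C\ell_0^{\kappa_0}(u).$$
Now split $1_{Q'}\alpha[u]$ using the projection onto the first $n$ Neumann eigenfunctions of $Q'$. The first part has Hilbert–Schmidt norm at most $\sqrt n\,\|1_{Q'}\alpha[u]\|_{\rm op}$. The remainder has norm at most $Cn^{-1/d}\|1_{Q'}\nabla\alpha[u]\|_{\rm HS}$. Take $n$ large.

(b) The linear term is estimated as in (a). Since $G_u'[v]=-G_uD_vG_u$, each term of $\mathcal N^{(k)}$ contains at least four resolvents, each $D_{v_i}$ once, and $D_u$ at least $3-k$ times. Take $3\kappa\le\theta(M)$, bound $1_{Q'}$ by $Ce^{-3\kappa\langle x\rangle}$, and move this weight to the right.

Leave one factor $e^{-\kappa\langle x\rangle}$ on each $D_{v_i}$ and on $3-k$ of the factors $D_u$. Estimate these three factors in Hilbert–Schmidt norm and all others in operator norm. Finally sum $|\omega|^{-4}$. ∎

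Let $\Gamma$ be a $\Lambda$-periodic minimizer, and let $a$ be the restriction of its pair kernel to $r\in B$. By (P3), $\mathcal A(a)=a$. Since $\|\alpha\|_{\rm op}\le1$, part (a) gives $\|a\|_\infty\le C+\frac12\|a\|_\infty$. So $\|a\|_\infty\le M$, with $M$ independent of $\Lambda$ and $T$. Fix this $M$ and the corresponding $\kappa$.

### 3.3 A reduced functional

For $\Lambda$-periodic fields define
$$J(u)=F(\Gamma_{2Vu})+\langle\mathcal A(u)-u,\mathcal A(u)-u\rangle.$$
Then $J(u)\ge F(\Gamma)=J(a)$. For constant fields $c\in\mathfrak h$, we have $J(c)\ge f^{\rm ti}$. By (9),
$$F(\Gamma_{2Vu})=2\int_0^1\operatorname{Re}\langle Vu,\mathcal A(tu)-\mathcal A(u)\rangle\,dt+\langle\mathcal A(u),V\mathcal A(u)\rangle.$$

Define $j(u)$, for any field, by the same formulas as $J(u)$, with the average over $X$ replaced by the integral over $Q$. With $u^z=u(\cdot+z)$, we have $J(u)=\operatorname{avg}_zj(u^z)$.

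Write $j(u)=b(u,u)+n(u)$, where the symmetric real bilinear form $b$ is obtained by dropping $\mathcal N$. By Lemma 7(b), for $\|u\|_\infty\le M$ and $k=0,1,2$,
$$|b(u,v)|\le C\ell(u)\ell(v),\qquad|n^{(k)}(u)[v_1,\dots,v_k]|\le C\ell(u)^{4-k}\prod_i\ell(v_i).\tag{11}$$
Fields are even in $r$, so symmetry under $(x,y)\mapsto(-x,-y)$ gives
$$n(u(-\,\cdot))=n(u).\tag{12}$$

We also have, for periodic $u$ with $\|u\|_\infty\le M$,
$$\operatorname{avg}|u|_z^4\le C\big(J(u)+C\tau\operatorname{avg}|u|_z^2\big).\tag{13}$$
To see this, write $\alpha=\alpha[u]$. By (8) and the first bound in Lemma 7(a), the bracket dominates $\frac{4T}5\operatorname{Tr}(\alpha\alpha^*)^2+\operatorname{avg}|\mathcal A(u)-u|_z^2$. Next, $\operatorname{avg}\|1_{z+Q'}\alpha\|_{\rm op}^4\le|Q'|\operatorname{Tr}(\alpha\alpha^*)^2$. So the second bound in Lemma 7(a) gives
$$\operatorname{avg}|u|_z^4\le C_\varepsilon\operatorname{Tr}(\alpha\alpha^*)^2+C\varepsilon^4\operatorname{avg}|u|_z^4+8\operatorname{avg}|\mathcal A(u)-u|_z^4.$$
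Take $\varepsilon$ small and use $|\mathcal A(u)-u|_z\le C$ to obtain (13).

### 3.4 Minimizers are uniformly small

**Lemma 8.** *For $\tau\le1$, we have $\|a\|_\infty^4\le C\tau^{(4-d)/2}$.*

*Proof.* We combine IMS localization with a hole-filling iteration. Fix $z_0$ and put
$$\delta(z)=\operatorname{dist}(z,z_0+\Lambda),\qquad v_1=\operatorname{avg}1_{\delta\le1},\qquad\tilde\ell_z=\ell_z^{\kappa/2}(a),\qquad\mathcal M(R)=\operatorname{avg}\big(1_{\delta\le R}\,\tilde\ell_z^4\big).$$
Covering by unit balls gives $\operatorname{avg}1_{\delta\le R}\le CR^dv_1$ for $R\ge1$.

Divide $\{R<\delta\le2R\}$ into $k$ layers of width $3w$, where $w=R/(3k)$. Some layer $Z$ contributes at most $\mathcal M(2R)/k$ to $\mathcal M(2R)$. Choose $C/w$-Lipschitz functions $\chi_1,\chi_2\ge0$ of $\delta$ with $\chi_1^2+\chi_2^2=1$. Require $\chi_1=1$ below the middle third of $Z$, and $\chi_2=1$ above it. Put
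$$E_z=j((\chi_1a)^z)+j((\chi_2a)^z)-j(a^z).$$
Since $J(\chi_2a)\ge J(a)$, we have $J(\chi_1a)\le\operatorname{avg}E_z$.

Put $\theta_i=\chi_i(\cdot+z)-\chi_i(z)$. Then $2\sum_i\chi_i(z)\theta_i=-\sum_i\theta_i^2$, so the quadratic part of $E_z$ equals
$$\sum_i\big[b(\theta_ia^z,\theta_ia^z)-b(a^z,\theta_i^2a^z)\big].$$
As $|\theta_i(X)|\le C|X|/w$, (11) gives
$$|E_z|\le C(w^{-2}\tilde\ell_z^2+\tilde\ell_z^4)\le C(w^{-4}+\tilde\ell_z^4).$$
We use this for $z\in Z$.

If $z\notin Z$, its distance $t$ from the middle third satisfies $t\ge\max\{w,\delta(z)-2R\}$. On the ball of radius $t$ about $z$, one cutoff equals $1$ and the other equals $0$. By (11), $j$ is Lipschitz with respect to $\ell$, so $|E_z|\le Ce^{-\kappa t/2}$. Averaging both bounds gives
$$J(\chi_1a)\le\frac Ck\mathcal M(2R)+C_kv_1R^{d-4}.$$

Apply (13) to $\chi_1a$. Since $|\chi_1a|_z=0$ for $\delta(z)>2R+\sqrt d$, Young's inequality absorbs the term containing $\tau$ at a cost of $C\tau^2R^dv_1$. For $\delta(z)\le R$ we have $\tilde\ell_z\le\ell_z^{\kappa/2}(\chi_1a)+Ce^{-\kappa w/4}$. Therefore
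$$\mathcal M(R)\le\frac Ck\mathcal M(2R)+C_kv_1(R^{d-4}+\tau^2R^d).$$

Fix $k$ with $C/k\le2^{-d-1}$ and iterate. Since $\mathcal M$ is bounded, we get $\mathcal M(R)\le Cv_1(R^{d-4}+\tau^2R^d)$ for all $R\ge1$.

Finally, $\tilde\ell_z$ is periodic and $\tilde\ell_z\ge e^{-\kappa|z-z_0|/2}\tilde\ell_{z_0}$. So $\mathcal M(R)\ge\mathcal M(1)\ge cv_1|a|_{z_0}^4$. Take $R=\tau^{-1/2}$. ∎

### 3.5 The quadratic cost of modulation

For $u=\sum_qe^{iq\cdot X}u_q$ we have $\operatorname{avg}b(u^z,u^z)=\sum_q\langle u_q,\mathcal Q_qu_q\rangle$. Here, for $\phi\in\mathfrak h$ and $q\in\mathbb R^d$,
$$\langle\phi,\mathcal Q_q\phi\rangle=\langle L_qV\phi,(L_q^{-1}+V)L_qV\phi\rangle_{L^2(\mathbb R^d)}+\|\phi+L_qV\phi\|^2_{L^2(B)}.$$
Every derivative in $p$ and $T$ of $(h(p)\pm i\omega)^{-1}$ is $O(|\omega|^{-1})$, uniformly in $p$. So by (10), $\mathcal Q_q$ has bounded derivatives of all orders in $(q,T)$, in operator norm. It is also even in $q$. Put $\beta(q)=\min\{q^2,1\}$.

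**Lemma 9.** *There are $c>0$ and a real even $\hat g\in C_c^\infty$ with $\hat g(0)=1$ such that, for small $\tau$ and all $q$,*
$$\mathcal Q_q-\hat g(q)^2\mathcal Q_0\ge c\beta(q).$$

*Proof.* The $T$-derivative of the left side is bounded, smooth, even in $q$ and zero at $q=0$. It is therefore $O(\beta(q))$, and it suffices to treat $T=T_c$.

Put $K_\pm=h_\pm/t_\pm=2T\sum_{i\ge0}t_\pm^{2i}/(2i+1)$. Then
$$L_q^{-1}-\frac{K_++K_-}2=\frac{K_+-K_-}{t_+^2-t_-^2}\,\frac{(t_+-t_-)^2}2\ge\frac T3(t_+-t_-)^2.$$
Each $K_\pm+V$ is unitarily equivalent to $K_{T_c}+V\ge0$. Hence
$$\langle\phi,\mathcal Q_q\phi\rangle\ge\frac T3\int(t_+-t_-)^2L_q^2|\widehat{V\phi}|^2d'p+\|\phi+L_qV\phi\|_{L^2(B)}^2.\tag{14}$$

We claim that $\mathcal Q_q\ge c_0\beta(q)$ for some $c_0>0$. Otherwise there are $q_n\ne0$ and unit vectors $\phi_n$ with $\langle\phi_n,\mathcal Q_{q_n}\phi_n\rangle=o(\beta(q_n))$. Then $\phi_n+L_{q_n}V\phi_n\to0$ in $L^2(B)$.

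Since $\|L_q\|\to0$ as $|q|\to\infty$, the $q_n$ are bounded. Since $1_BL_qV$ is compact and norm continuous in $q$, we may assume that $q_n\to q$, $q_n/|q_n|\to e$ and $\phi_n\to\phi=-1_BL_qV\phi$. In particular $V\phi\ne0$.

Because $h_+-h_-=2p\cdot q$, the ratio $(t_+-t_-)^2/\beta$ has a positive limit along $q_n$ whenever $p\cdot e\ne0$. Fatou's lemma in (14) gives $\widehat{V\phi}=0$. This contradiction proves the claim.

For $0<|q|\le q_0\le1$ put $q'=q_0q/|q|$. Taylor expansion of the even function $\mathcal Q$ gives
$$\mathcal Q_q-\Big(1-\frac{q^2}{q_0^2}\Big)\mathcal Q_0=\frac{q^2}{q_0^2}\mathcal Q_{q'}+O(q^2q_0^2)\ge(c_0-Cq_0^2)\,q^2.$$
Fix $q_0$ small, and choose $\hat g$ with $\hat g^2\le(1-q^2/q_0^2)_+$. Since $\mathcal Q_0\ge0$, the lemma follows for $|q|\le q_0$. For $|q|>q_0$ it is the claim. ∎

### 3.6 Freezing the centre of mass

For a periodic function $f$ with values in a Hilbert space, put
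$$\mathcal D(f)=\sum_q\beta(q)\|f_q\|^2\asymp\int_{|Y|\le1}\operatorname{avg}_z\|f(z+Y)-f(z)\|^2dY.$$
The second expression shows that composing $f$ with a map of Lipschitz constant $A$ multiplies $\mathcal D$ by at most $CA^2$.

Let $\epsilon=\|a\|_\infty$, which tends to $0$ with $\tau$ by Lemma 8. Let $\tilde a=g*a$, with convolution in $X$. Then $\sup_z\|\tilde a(z)\|\le C\epsilon$ and $\mathcal D(\tilde a)\le\mathcal D(a)$. Regard each $\tilde a(z)\in\mathfrak h$ as a constant field. By Lemma 9,
$$J(a)-\operatorname{avg}_zJ(\tilde a(z))\ge c\,\mathcal D(a)+\operatorname{avg}_z\big[n(a^z)-n(\tilde a(z))\big].\tag{15}$$

Put $v_z(X)=a(z+X)-\tilde a(z)$. Its Fourier coefficients in $z$ are $(e^{iq\cdot X}-\hat g(q))a_q$. Since $|e^{iq\cdot X}-\hat g(q)|^2\le C(1+X^2)\beta(q)$, we get $\operatorname{avg}\ell(v_z)^2\le C\mathcal D(a)$. By Taylor's formula and (11), the last term in (15) equals
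$$\operatorname{avg}_zn'(\tilde a(z))[v_z]+O(\epsilon^2\mathcal D(a)).$$

It remains to bound the first-order term. For a constant field $\phi$, the Riesz theorem gives $n'(\phi)[v]=\operatorname{Re}(k(\phi),v)_\ell$ in the Hilbert space with norm $\ell$. By (11), $k$ is $C\epsilon^2$-Lipschitz on $\{\|\phi\|\le C\epsilon\}$.

By (12), we may replace $v_z$ by its even part in $X$. That part has Fourier coefficients $(\cos(q\cdot X)-\hat g(q))a_q$, whose $\ell$-norm is at most $C\beta(q)\|a_q\|$. Parseval and Cauchy–Schwarz give
$$\big|\operatorname{avg}_zn'(\tilde a(z))[v_z]\big|\le C\,\mathcal D(k\circ\tilde a)^{1/2}\mathcal D(a)^{1/2}\le C\epsilon^2\mathcal D(a).$$

Insert these bounds into (15) and use $J(\tilde a(z))\ge f^{\rm ti}$. Since translation-invariant states are $\Lambda$-periodic, we obtain
$$f^{\rm ti}\ge F(\Gamma)=J(a)\ge f^{\rm ti}+(c-C\epsilon^2)\,\mathcal D(a).$$
For small $\tau$, independently of $\Lambda$, this forces $\mathcal D(a)=0$. Thus $a$ does not depend on $X$, and $\Gamma=\Gamma_{2Va}$ is translation invariant. ∎
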